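\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Iterated doubling, random triangulations, and Gromov's linear bordism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 57Q20, 52B11}

\begin{abstract}
Let $M$ be a closed PL $n$-manifold over an arbitrary group $G$.
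We construct a bordism from $M$ to a trivial end, over an explicit group containing $G$, with at most $27(2n+1)\,22^n\sqrt{n!}$ times as many top-dimensional simplices as $M$.
The best previous constant was larger than $4^n(n!)^2$ and required a faithful representation.
As an application of the construction, we bound the Cheeger--Gromov $L^2$ $\rho$-invariants of all regular covers of $M$ by $2.6^{n+1}$ times the number of simplices, replacing factorial growth in the dimension by exponential growth.
The proof combines an iterated doubling procedure with a random triangulation.
The latter also shows that the $d$-cube can be triangulated with $\pi^d\sqrt{d!}$ simplices, which is optimal up to an exponential factor.
\end{abstract}
\maketitle

\section{Introduction and main results}

Gromov~\cite{Gro99} asked whether every null-cobordant manifold bounds a manifold of comparable size.
In the PL category, the size of a compact manifold $M$ is the least number $\Delta(M)$ of top-dimensional simplices in a PL triangulation.
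Under bounded geometry, almost linear bounds were proved by Chambers, Dotterrer, Manin, and Weinberger~\cite{CDMW18} for smooth manifolds and by Manin and Weinberger~\cite{MW23} for PL manifolds.

Cha and Lim~\cite{CL26} isolated the part of the problem that concerns the fundamental group.
A manifold \emph{over} a discrete group $G$ is a manifold with a map to $BG$.
For a connected manifold this amounts to a representation $\varphi\colon\pi_1(M)\to G$, called \emph{faithful} if it is injective.
A bordism over a group is a \emph{bordism to a trivial end} if the structure map is null-homotopic on its outgoing boundary~\cite{Cha16}.
Given a closed $n$-manifold $M$ over $G$, one looks for a group $\Gamma\supseteq G$ and a bordism $W$ over $\Gamma$ from $M$ to a trivial end with $\Delta(W)\le C(n)\cdot\Delta(M)$.

Three constructions of such bordisms are known.
Cha and Lim~\cite{CL26} treat all representations, using the acyclic group $\cA(G)$ of Baumslag, Dyer, and Heller~\cite{BDH80}.
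Lim and Weinberger~\cite{LW24} obtain a smaller constant for faithful representations by relative hyperbolization.
The smallest constant so far is due to Lim~\cite[Theorem~A]{Lim26}, whose asphericalization method gives
\[
C_{\mathrm{asph}}(n)=(n+3)\cdot4^n\cdot(n+1)!\cdot(n+2)!,
\]
again for faithful representations.
Our main result removes the faithfulness hypothesis and lowers the constant to its fourth root, up to an exponential factor.

\begin{theoremA}\label{thm:bordism}
Let $G$ be a group and let $n\ge1$.
There is a group $\Gamma\supseteq G$, depending only on $G$ and $n$, such that every closed PL $n$-manifold $M$ over $G$ admits a PL bordism $W$ over $\Gamma$ to a trivial end with
\[
\Delta(W)\le C(n)\cdot\Delta(M),\qquad C(n)=27\,(2n+1)\cdot22^n\cdot\sqrt{n!}.
\]
The trivial end is a copy of $M$, and an orientation of $M$ extends to $W$.
One can take $\Gamma$ to be the symmetric group of the set $G^{n+1}$, which is finite when $G$ is finite.
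One can also take $\Gamma=\cA(G)$.
\end{theoremA}

No bound on the local geometry of $M$ is assumed.
In contrast with the asphericalization groups of~\cite{Lim26}, the group $\Gamma$ does not depend on the manifold, its triangulation, or the representation.

\subsubsection*{Comparison of the quantitative constants}
The first three rows below are the estimates of~\cite[Appendix~A]{Lim26}.
\[
\begin{array}{l|l|l}
\text{construction}&\text{representations}&\log C(n)\\ \hline
\text{acyclic groups \cite{CL26}}&\text{arbitrary}&O(n^3\log n)\\
\text{relative hyperbolization \cite{LW24}}&\text{faithful}&n^2\log n+O(n^2)\\
\text{asphericalization \cite{Lim26}}&\text{faithful}&2n\log n+O(n)\\
\text{Theorem~\ref{thm:bordism}}&\text{arbitrary}&\tfrac12n\log n+O(n)
\end{array}
\]
Our construction gives a constant below $C_{\mathrm{asph}}(n)$ in every dimension; see Section~\ref{sec:limits}.

\subsubsection*{Method of the proof}
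The earlier geometric constructions replace a simplex by a block which is built inductively from the blocks of all its facets.
This costs one factorial in the number of cells, and triangulating the cells costs a second one.
We remove the first factorial and take the square root of the second.

An ordering of the vertices provides a cover of $M$ by $n+1$ subpolyhedra over which every covering space is trivial.
They cut each simplex into only exponentially many pieces.
We delete these subpolyhedra one at a time, doubling what is left at each stage, until nothing remains.
The traces of the $n+1$ steps carry $G^{n+1}$-bundles, and after $n$ conjugations in $\Gamma$ they fit together into a bordism $W$.
It consists of $O(7^n)\cdot\Delta(M)$ cells, each a product of simplices.

Several ingredients of this step are classical.
Commuting copies of a group, together with elements conjugating a diagonal to a factor, form the mitosis of~\cite{BDH80}.
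Repeated doubling is Davis's reflection trick~\cite{Dav83}, and reflections are applied to bordism in~\cite{DJW01,LW24,Lim26}.
The way we cut simplices is a variant of edgewise subdivision~\cite{EG00}.

Some cells of $W$ are cubes, so we need to triangulate cubes efficiently.
To our knowledge, the best previous bound for the $d$-cube is $O(0.816^d\,d!)$, due to Orden and Santos~\cite{OS03} and building on Haiman~\cite{Hai91}.
We prove the following.

\begin{theoremA}\label{thm:triangulation}
Let $X$ be a polytopal complex of dimension $d\ge1$ whose cells are products of simplices, and let $N$ be the number of its $d$-cells.
Then $X$ has a simplicial subdivision without new vertices in which the number of $d$-simplices is at most
\[
\pi^d\sqrt{\frac{d!}{d+1}}\cdot N.
\]
\end{theoremA}

For the $d$-cube this is at most $1.91^d(d+1)^{d/2}$, while Glazyrin~\cite{Gla12} proved that a triangulation without new vertices needs at least $(d+1)^{(d-1)/2}$ simplices.
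Hence the minimum is $d^{d/2}e^{O(d)}$.
The subdivision in Theorem~\ref{thm:triangulation} is the regular triangulation defined by independent random heights, whose law is chosen to make the expected number of simplices an explicit integral.
This law and the integration are modeled on Poisson processes with exponential height intensity, as in the Gaussian--Delaunay tessellation of Gusakova, Kabluchko, and Th\"ale~\cite{GKT21}.
Independent random heights in one variable were studied by Baccelli and Tran~\cite{BT14}.

\medskip
The main application of linear bordisms is to the $L^2$ $\rho$-invariant $\rho^{(2)}(M,\varphi)$ of Cheeger and Gromov~\cite{CG85}.
Its description as an $L^2$-signature defect~\cite{CW03} was used by Cha~\cite{Cha16} to bound it by a multiple of $\Delta(M)$ for $3$-manifolds, and all dimensions are covered in~\cite{CL26,LW24}.
The best constant for large $n$ is $O(\sqrt n\cdot8^n\cdot(n+1)!\cdot(n+2)!)$, for faithful $\varphi$~\cite[Theorem~B]{Lim26}.
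We estimate the $L^2$-homology of the pieces of $W$ directly, without triangulating them, and obtain an exponential constant.

\begin{theoremA}\label{thm:rho}
Let $n=2m-1$, where $m\ge2$ is even, and let $M$ be a closed oriented PL $n$-manifold.
For every group $G$ and every representation $\varphi\colon\pi_1(M)\to G$,
\[
\bigl|\rho^{(2)}(M,\varphi)\bigr|
\le\frac{2}{2m+1}\binom{3m-1}{m}\cdot\Delta(M)
\le2.6^{\,n+1}\cdot\Delta(M).
\]
\end{theoremA}

For $3$-manifolds this reads $|\rho^{(2)}(M,\varphi)|\le4\,\Delta(M)$.
The earlier constants in that dimension are $363090$~\cite{Cha16} and $189540$~\cite{Lim24} for arbitrary representations, and the value $12$ stated in~\cite{LW24} for faithful ones.

\subsection*{Organization of the paper}
Section~\ref{sec:doubling} introduces the doubling procedure and counts its cells.
Section~\ref{sec:random}, which can be read independently, proves Theorem~\ref{thm:triangulation}.
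Theorem~\ref{thm:bordism} is proved in Section~\ref{sec:bordism} and Theorem~\ref{thm:rho} in Section~\ref{sec:rho}.
Section~\ref{sec:limits} treats low dimensions and the limits of the method.

\section{Breakpoints and iterated doubling}\label{sec:doubling}

Fix a closed PL $n$-manifold $M$, a PL triangulation $K$ with $\Delta(M)$ simplices of dimension $n$, and a total order on the vertices of $K$.
Let $f_k$ be the number of $k$-simplices of $K$.
For an interval $T$, let $\Conf_k(T)$ be the space of $k$-element subsets of $T$.

\subsection{Breakpoints}

Let $\sigma=[v_0<\dots<v_k]$ be a simplex of $K$.
For $x=\sum\lambda_iv_i\in\sigma$, put
\[
s_i=\lambda_0+\dots+\lambda_{i-1}\qquad(0\le i\le k+1),
\]
so that $s_0=0$ and $s_{k+1}=1$.
These coordinates identify $\sigma$ affinely with $\{0\le s_1\le\dots\le s_k\le1\}$.
The elements of
\[
B(x):=\{s_1,\dots,s_k\}\cap(0,1)
\]
are the \emph{breakpoints} of $x$, and the points of the interval $(s_i,s_{i+1})$ are said to have \emph{label} $v_i$.
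Passing to a face containing $x$ only deletes repetitions from the list $s_0,\dots,s_{k+1}$.
Hence the breakpoints and labels do not depend on the choice of $\sigma\ni x$.
The map $B$ identifies the open simplex $\sigma^\circ$ with $\Conf_k((0,1))$.

For $0\le j\le n$, put $t_j=(j+1)/(n+2)$ and define a PL function on $M$ by
\[
w_j(x):=\operatorname{dist}\bigl(t_j,B(x)\cup\{0,1\}\bigr)=\min_{0\le i\le k+1}|s_i-t_j|.
\]
Let $0<\delta_j<1/(2n+4)$ be numbers to be chosen in Lemma~\ref{lem:manifolds}.
The intervals $J_j=[a_j,a_j']:=[t_j-\delta_j,t_j+\delta_j]$ are disjoint and lie in $(0,1)$.
Their complement consists of $n+2$ open intervals $U_0,\dots,U_{n+1}$, numbered from left to right.
Set
\[
N_j:=\{w_j\ge\delta_j\}=\{x\mid B(x)\cap J_j^\circ=\emptyset\},\qquad
E_j:=\{w_j\le\delta_j\}=\{x\mid B(x)\cap J_j\ne\emptyset\}.
\]

\begin{lemma}\label{lem:cover}
The intersection $E_0\cap\dots\cap E_n$ is empty.
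Each $N_j$ is a disjoint union of closed sets $N_j(v)$, indexed by the vertices of $K$, such that $N_j(v)$ lies in the open star of $v$.
\end{lemma}

\begin{proof}
A point has at most $n$ breakpoints, and these cannot meet $n+1$ disjoint intervals.
If $x\in N_j$, all points of $J_j^\circ$ have the same label.
Let $N_j(v)$ be the set of $x$ for which this label is $v$.
It misses the simplices not containing $v$.
In a simplex with $v=v_i$ it is given by the closed conditions $s_i\le a_j$ and $s_{i+1}\ge a_j'$, which imply $\lambda_i\ge2\delta_j>0$.
\end{proof}

\subsection{The doubling procedure}

We write $\pr$ for the projection from any product $M\times\R^j$ to $M$.

\begin{definition}\label{def:doubling}
For $0\le j\le n+1$, let $M_j$ be the set of all $(x,y_0,\dots,y_{j-1})\in M\times[-1,1]^j$ such that, for every $i<j$,
\[
x\in E_i,\qquad\text{and}\qquad x\in N_i\ \text{ if }\ |y_i|<1.
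\]
For $j\le n$, put $Q_j:=M_j\cap\pr^{-1}(N_j)$ and $R_j:=M_j\cap\pr^{-1}(E_j)$, and define
\[
P_j:=\bigl(M_j\times([-2,-1]\cup[1,2])\bigr)\cup\bigl(Q_j\times[-1,1]\bigr)\subseteq M_j\times[-2,2].
\]
The last coordinate on $P_j$ is denoted by $y_j$, and $M_j^\pm:=M_j\times\{\pm2\}$.
\end{definition}

Thus $M_0=M$, and $M_{n+1}=\emptyset$ by Lemma~\ref{lem:cover}.
Moreover,
\begin{equation}\label{eq:double}
M_{j+1}=\bigl(R_j\times\{\pm1\}\bigr)\cup\bigl((Q_j\cap R_j)\times[-1,1]\bigr).
\end{equation}

\begin{lemma}\label{lem:manifolds}
The $\delta_j$ can be chosen so that every $M_j$ is a closed PL $n$-manifold and every $P_j$ is a compact PL $(n+1)$-manifold with boundary $M_j^+\sqcup M_j^-\sqcup M_{j+1}$.
If $M$ is oriented, these manifolds can be oriented so that
\begin{equation}\label{eq:boundary}
\partial P_j=M_j^+-M_j^--M_{j+1},
\end{equation}
where $M_j^\pm$ carry the orientation of $M_j$.
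\end{lemma}

\begin{proof}
The space $M_j$ depends only on $\delta_0,\dots,\delta_{j-1}$.
Suppose these have been chosen so that $M_j$ is a closed PL $n$-manifold.
Triangulate $M_j$ so that $w_j\circ\pr$ is affine on each simplex, and choose $\delta_j$ different from its values at the vertices.
The level set $Q_j\cap R_j$ then has a PL product neighborhood, with $Q_j$ on one side and $R_j$ on the other.
So $Q_j$ and $R_j$ are compact PL $n$-manifolds with common boundary $Q_j\cap R_j$.

It follows that $R_j\times[-1,1]$ is a compact PL $(n+1)$-manifold in the interior of $M_j\times[-2,2]$.
By~\eqref{eq:double} its boundary is $M_{j+1}$, which is therefore a closed PL $n$-manifold.
The space $P_j$ is the closure of its complement.
In the product coordinates, $P_j$ is modeled near a point of $M_{j+1}$ either on a half-space or on the product of $\R^{n-1}$ with the complement of an open quadrant in $\R^2$, which is again a PL half-space.
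This proves the first assertion.

For the second, orient $M_j\times[-2,2]$ so that its boundary is $M_j^+-M_j^-$, and orient $M_{j+1}$ as the boundary of $R_j\times[-1,1]$.
\end{proof}

\subsection{The number of cells}

A \emph{polytopal complex} is a finite union of embedded convex polytopes, glued along faces by affine isomorphisms, in which any two cells meet in a common face or not at all.

Cut each simplex of $K$ by all the hyperplanes $s_i=a_j$ and $s_i=a_j'$.
The cuts agree on common faces and make $M$ a polytopal complex.
An open cell in $\sigma^\circ$ is specified by the number of breakpoints in each of the $2n+3$ open intervals $U_i$ and $J_i^\circ$, together with the set of endpoints $a_i,a_i'$ that are breakpoints.
Its closure is a product of simplices, with one factor for each open interval.
The sets $N_j$ and $E_j$ are subcomplexes.
Regard $[-1,1]$ as a single edge, and divide $[-2,2]$ into three edges at $\pm1$.
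Then $M_j$ and $P_j$ are subcomplexes of the product complexes containing them, and all their cells are products of simplices.

\begin{lemma}\label{lem:count}
The complex $P_j$ has at most $6\sqrt2\,(4+2\sqrt2)^n\cdot\Delta(M)$ cells of dimension $n+1$.
\end{lemma}

\begin{proof}
Consider an open cell of $M_j$ over a $k$-simplex of $K$.
Call the coordinate $y_i$ \emph{free} if it ranges over $(-1,1)$ on this cell.
The dimension of the cell is $k$, minus the number of breakpoints at endpoints, plus the number of free coordinates.
If $y_i$ is free, then $x\in N_i\cap E_i$, so an endpoint of $J_i$ is a breakpoint.
Hence the cell has dimension $n$ exactly when $k=n$ and the breakpoints at endpoints consist of one endpoint of $J_i$ for each free $y_i$.

We count such cells with a variable $z$ marking breakpoints.
For $i<j$ there are two cases.
If $y_i$ is free, then $J_i^\circ$ contains no breakpoint and one of two endpoints is chosen; this contributes $2z$.
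Otherwise $y_i=\pm1$ and $J_i^\circ$ contains at least one breakpoint; this contributes $2z/(1-z)$.
The other $2n+3-j$ open intervals are unconstrained.
So the number of $n$-cells of $M_j$ over each $n$-simplex is the coefficient of $z^n$ in
\begin{equation}\label{eq:gf}
\Bigl(2z+\frac{2z}{1-z}\Bigr)^{j}\Bigl(\frac1{1-z}\Bigr)^{2n+3-j}.
\end{equation}
At $z=1-1/\sqrt2=(2+\sqrt2)^{-1}$, both expressions in parentheses equal $\sqrt2$.
Since all coefficients are nonnegative, that of $z^n$ is at most
\[
(\sqrt2)^{2n+3}(2+\sqrt2)^n=2\sqrt2\,(4+2\sqrt2)^n.
\]
Each $(n+1)$-cell of $P_j$ is the product of an $n$-cell of $M_j$ and one of three edges.
\end{proof}

\section{Random triangulations of products of simplices}\label{sec:random}

We recall the construction of regular triangulations; see~\cite[Chapter~2]{DRS10}.
Let $Y\subset\R^d$ be a $d$-dimensional convex polytope with vertex set $A$.
Call $h\colon A\to\R$ \emph{generic} if it does not agree with an affine function on any affinely dependent subset of $A$.
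For generic $h$, the lower faces of $\conv\{(a,h(a))\mid a\in A\}$ project to a triangulation $T(Y,h)$ of $Y$ with vertex set $A$.
It has the following two properties.
\begin{enumerate}
\item[(T1)] An affinely independent set $S\subseteq A$ of $d+1$ points spans a simplex of $T(Y,h)$ if and only if the affine function $\ell$ agreeing with $h$ on $S$ satisfies $\ell(a)<h(a)$ for all $a\in A\setminus S$.
\item[(T2)] The restriction of $T(Y,h)$ to a face $F$ of $Y$ is $T(F,h|_F)$.
\end{enumerate}

We choose the heights $h(a)$ independently, with law
\begin{equation}\label{eq:law}
\mathbb P\bigl(h(a)>t\bigr)=\exp(-e^t)\qquad(t\in\R).
\end{equation}
This law has density $e^t\exp(-e^t)$, so $h$ is almost surely generic.
For $\theta\in\R^d$, define a probability measure $p_\theta$ on $A$ by
\[
p_\theta(a):=\frac{e^{\langle\theta,a\rangle}}{Z(\theta)},\qquad Z(\theta):=\sum_{a\in A}e^{\langle\theta,a\rangle},
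\]
and let $\Sigma(\theta)$ be its covariance matrix.

\begin{theorem}\label{thm:expectation}
The expected number of $d$-simplices of $T(Y,h)$ is at most
\[
\sqrt{\frac{d!}{d+1}}\int_{\R^d}\sqrt{\det\Sigma(\theta)}\;d\theta.
\]
\end{theorem}

\begin{proof}
For points $x_0,\dots,x_d\in\R^d$, let $D(x_0,\dots,x_d)$ be the absolute value of the determinant with rows $(1,x_i)$.
Fix an affinely independent set $S\subseteq A$ of $d+1$ points.
Condition on the heights of $S$, and let $\ell$ be the affine function interpolating them.
By (T1) and~\eqref{eq:law}, the probability that $S$ spans a simplex is
\[
\int_{\R^S}\ \prod_{a\in S}e^{\ell(a)}\exp\bigl(-e^{\ell(a)}\bigr)\prod_{a\in A\setminus S}\exp\bigl(-e^{\ell(a)}\bigr)\;\prod_{a\in S}dh(a).
\]
Write $\ell(x)=c+\langle\theta,x\rangle$.
The linear map sending $(c,\theta)$ to $(h(a))_{a\in S}$ has Jacobian $D(S)$, so the probability equals
\[
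D(S)\int_{\R^d}\prod_{a\in S}e^{\langle\theta,a\rangle}\int_\R e^{(d+1)c}\exp\bigl(-e^cZ(\theta)\bigr)\,dc\,d\theta
=d!\,D(S)\int_{\R^d}\prod_{a\in S}p_\theta(a)\,d\theta.
\]
Here the substitution $u=e^c$ evaluates the inner integral as $d!\,Z(\theta)^{-d-1}$.

Let $X_0,\dots,X_d$ be independent points with law $p_\theta$, and let $\E_\theta$ denote the corresponding expectation.
Each $S$ has $(d+1)!$ orderings, and $D$ vanishes on affinely dependent tuples.
Summing over $S$, we find that the expected number of $d$-simplices is exactly
\begin{equation}\label{eq:exact}
\frac1{d+1}\int_{\R^d}\E_\theta\bigl[D(X_0,\dots,X_d)\bigr]\,d\theta.
\end{equation}
The Cauchy--Binet formula gives the classical identity
\[
\E_\theta[D^2]=(d+1)!\sum_SD(S)^2\prod_{a\in S}p_\theta(a)
=(d+1)!\,\det\Bigl(\sum_{a\in A}p_\theta(a)\,(1,a)^{\mathsf T}(1,a)\Bigr).
\]
The last determinant is $\det\Sigma(\theta)$, by taking the Schur complement of the upper left entry $1$.
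Now insert $\E_\theta[D]\le\E_\theta[D^2]^{1/2}$ into~\eqref{eq:exact}.
\end{proof}

\begin{lemma}\label{lem:fisher}
Let $Y\subset\R^d$ be a product of standard simplices $\conv\{0,e_1,\dots,e_r\}\subset\R^r$.
Then $\int_{\R^d}\sqrt{\det\Sigma(\theta)}\,d\theta\le\pi^d$.
\end{lemma}

\begin{proof}
The measure $p_\theta$ is the product of the corresponding measures on the factors.
Hence $\Sigma(\theta)$ is block diagonal and the integral is the product of the integrals for the factors.
So assume that $Y$ is a single $r$-simplex.
Put $p_0=p_\theta(0)$ and $p_i=p_\theta(e_i)$.
The map $\theta\mapsto(p_1,\dots,p_r)$ is a diffeomorphism onto $Y^\circ$.
Its Jacobian matrix has entries $\delta_{il}p_i-p_ip_l$, so it equals $\Sigma(\theta)$ and has determinant $p_0p_1\cdots p_r$.
By Dirichlet's integral,
\[
\int_{\R^r}\sqrt{\det\Sigma(\theta)}\,d\theta
=\int_{Y^\circ}\frac{dp_1\cdots dp_r}{\sqrt{p_0p_1\cdots p_r}}
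=\prod_{i=1}^r\int_0^1u^{-1/2}(1-u)^{i/2-1}\,du.
\]
The factor with $i=1$ equals $\pi$, and the others are smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangulation}]
Assign independent heights with law~\eqref{eq:law} to the vertices of $X$, and triangulate each cell $Y$ by $T(Y,h)$.
These triangulations are invariant under affine isomorphisms and agree on common faces by (T2).
Since two cells meet in a common face, they form a simplicial complex subdividing $X$.
By Theorem~\ref{thm:expectation} and Lemma~\ref{lem:fisher}, the expected number of $d$-simplices is at most $\pi^d\sqrt{d!/(d+1)}\cdot N$.
Some generic choice of heights does at least as well as the expectation.
\end{proof}

The bound $1.91^d(d+1)^{d/2}$ for the cube follows from $d!\le(d+1)^{d+1}e^{-d}$ and $\pi/\sqrt e<1.91$.

\begin{remark}
Reflecting a triangulated cube in the hyperplanes $x_i\in\Z$ gives a $(2\Z)^d$-periodic triangulation of $\R^d$ with at most $(2\pi)^d\sqrt{d!}$ orbits of $d$-simplices.
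Avvakumov and Karasev~\cite{AK25} proved that the number of orbits in a periodic triangulation is at least the real tensor rank of the $d\times d$ determinant.
So that rank is at most $(2\pi)^d\sqrt{d!}$.
The bounds of~\cite{HGJ23,JCK26} are asymptotic to the Bell number, which is $d^{d-o(d)}$.
\end{remark}

\section{Quantitative bordism to a trivial end}\label{sec:bordism}

We first describe the groups over which the bordism will be defined.

\begin{definition}\label{def:mitotic}
A group $\Gamma\supseteq G$ is \emph{$n$-mitotic over $G$} if there is a homomorphism $\iota\colon G^{n+1}\to\Gamma$ with $\iota(g,1,\dots,1)=g$ such that, for each $0\le j<n$, the two homomorphisms $G^{j+1}\to\Gamma$ sending $(g_0,\dots,g_{j-1},g)$ to
\[
\iota(g_0,\dots,g_{j-1},g,g,1,\dots,1)\qquad\text{and}\qquad\iota(g_0,\dots,g_{j-1},1,g,1,\dots,1)
\]
are conjugate in $\Gamma$.
\end{definition}

The group $\cA(G)$ of~\cite{BDH80} is the union of a tower $G=H_0\subset H_1\subset\cdots$ of mitoses.
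We need only the following property, where $h^\mu=\mu^{-1}h\mu$.
There are $\mu_r,\nu_r\in H_r$ such that $H_{r-1}^{\mu_r}$ commutes with $H_{r-1}$ and $h^{\nu_r}=h\,h^{\mu_r}$ for all $h\in H_{r-1}$.

\begin{lemma}\label{lem:groups}
The symmetric group of the set $G^{n+1}$ and the group $\cA(G)$ are $n$-mitotic over $G$.
\end{lemma}

\begin{proof}
For the symmetric group, let $\iota$ be the action of $G^{n+1}$ on itself by left translation, and identify $G$ with the image of the first factor.
Let $\gamma_j$ be the permutation of $G^{n+1}$ which replaces the entry $x_j$ of $(x_0,\dots,x_n)$ by $x_{j+1}^{-1}x_j$.
Since $(gx_{j+1})^{-1}(gx_j)=x_{j+1}^{-1}x_j$, we have
\[
\gamma_j\circ\iota(g_0,\dots,g_{j-1},g,g,1,\dots,1)=\iota(g_0,\dots,g_{j-1},1,g,1,\dots,1)\circ\gamma_j.
\]

For $\cA(G)$, let $\iota_n\colon G\to H_0$ be the identity, and define $\iota_j(g):=\iota_{j+1}(g)^{\mu_{n-j}}$ for $j=n-1,\dots,0$.
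Then $\iota_j(G)$ lies in $H_{n-j}$ and commutes with $H_{n-j-1}$.
So the images of the $\iota_j$ commute pairwise and define a homomorphism $\iota$ on $G^{n+1}$.
The element $\nu_{n-j}$ commutes with $\iota_i(G)$ for $i<j$, and it conjugates $\iota_{j+1}(g)$ to $\iota_{j+1}(g)\iota_j(g)$.
Finally, $\iota_0$ is conjugate to the inclusion of $G$, so a conjugate of $\iota$ has all the required properties.
\end{proof}

We next put bundles on the manifolds of Section~\ref{sec:doubling}.
A homotopy class of maps to $BG$ is the same as an isomorphism class of principal $G$-bundles, and conjugate homomorphisms induce isomorphic bundles.
Let $\xi$ be the given $G$-bundle over $M$.
We also write $\xi$ for its pullbacks by $\pr$, and we write $1$ for the trivial $G$-bundle.
Products of bundles are fiber products.

Choose a point of $\xi$ over each vertex $v$ of $K$.
It extends uniquely to a section $\tau_v$ over the open star of $v$.
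By Lemma~\ref{lem:cover}, the restrictions $\tau_v|_{N_j(v)}$ form a trivialization of $\xi$ over $N_j$.
The subsets $\{y_j\ge0\}$ and $\{y_j\le0\}$ of $P_j$ meet in $Q_j\times\{0\}$, which projects into $N_j$.
Let $\eta_j$ be the $G$-bundle over $P_j$ obtained by gluing $\xi$ over $\{y_j\ge0\}$ to $1$ over $\{y_j\le0\}$ with this trivialization.

Define $G^j$-bundles $\psi_j$ over $M_j$ inductively.
Let $\psi_0$ be the bundle with trivial structure group.
Given $\psi_j$, pull it back to $P_j$ and set
\[
\alpha_j:=\psi_j\times\eta_j,\qquad\beta_j:=\psi_j\times\eta_j\times\xi,\qquad\psi_{j+1}:=\alpha_j|_{M_{j+1}}.
\]
The restrictions to the boundary of $P_j$ are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
&M_j^+&M_j^-&M_{j+1}\\ \hline
\alpha_j&\psi_j\times\xi&\psi_j\times1&\psi_{j+1}\\
\beta_j&\psi_j\times\xi\times\xi&\psi_j\times1\times\xi&\psi_{j+1}\times\xi
\end{array}
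\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bordism}]
By Lemma~\ref{lem:groups}, it suffices to treat an arbitrary group $\Gamma$ that is $n$-mitotic over $G$.
Regard $G^j$ as the product of the first $j$ factors of $G^{n+1}$.
Using $\iota$, extend the structure groups of $\alpha_0,\dots,\alpha_n$ and $\beta_0,\dots,\beta_{n-1}$ to $\Gamma$.

\emph{The bordism.}
For $j<n$, the restrictions of $\beta_j$ to $M_j^+$ and $M_j^-$ are induced from $\psi_j\times\xi$ by the two homomorphisms of Definition~\ref{def:mitotic}.
They are therefore isomorphic as $\Gamma$-bundles.
Let $\bar P_j$ be the manifold obtained from $P_j$ by identifying $M_j^+$ with $M_j^-$ by the identity.
Then $\beta_j$ descends to a $\Gamma$-bundle on $\bar P_j$, whose restriction to $\partial\bar P_j=M_{j+1}$ is induced from $\psi_{j+1}\times\xi$.

Take the manifolds $P_0,\dots,P_n$ with the bundles $\alpha_j$, together with $\bar P_0,\dots,\bar P_{n-1}$.
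For each $j<n$, glue by the identity of $M_{j+1}$
\[
M_{j+1}\subset\partial P_j\ \text{ to }\ M_{j+1}^-\subset\partial P_{j+1},
\qquad\text{and}\qquad
\partial\bar P_j\ \text{ to }\ M_{j+1}^+\subset\partial P_{j+1}.
\]
By~\eqref{eq:table}, the $\Gamma$-bundles are isomorphic along each gluing.
The result is a compact PL manifold $W$ over $\Gamma$.
Since $M_{n+1}=\emptyset$, its boundary is $M_0^+\sqcup M_0^-$.
The bundle is induced from $\xi$ by $G\subseteq\Gamma$ on $M_0^+$, and it is trivial on $M_0^-$.
So $W$ is a bordism from $M$ to a trivial end.

If $M$ is oriented, multiply the orientation of $P_j$ by $(-1)^j$ and that of $\bar P_j$ by $(-1)^{j+1}$.
By~\eqref{eq:boundary}, each gluing identifies oppositely oriented boundary components.
Hence $W$ is oriented, with $\partial W=M_0^+-M_0^-$.

\emph{The complexity.}
Identifying the endpoints of $[-2,2]$ gives a cycle of three edges.
The manifold $\bar P_j$ is a subcomplex of the product of $M_j$ with this cycle, so it is a polytopal complex.
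Build $W$ by attaching $P_1,\dots,P_n$ in turn.
Each $P_{j+1}$ is attached by an embedding of the subcomplex $M_{j+1}^+\sqcup M_{j+1}^-$, and each cell of $P_{j+1}$ meets this subcomplex in a single face or not at all.
So at every stage any two cells still meet in a common face or not at all.
Thus $W$ is a polytopal complex whose cells are products of simplices.

There are $2n+1$ pieces.
By Lemma~\ref{lem:count}, the number of $(n+1)$-cells of $W$ is at most
\begin{equation}\label{eq:cells}
6\sqrt2\,(2n+1)(4+2\sqrt2)^n\cdot\Delta(M).
\end{equation}
Theorem~\ref{thm:triangulation} gives a linear subdivision of this complex, hence a PL triangulation of $W$, with at most $\pi^{n+1}\sqrt{n!}$ times as many $(n+1)$-simplices.
The theorem follows because $6\sqrt2\,\pi<27$ and $(4+2\sqrt2)\pi<22$.
\end{proof}

\begin{remark}
If $M$ is given over $\cA(G)$, the group need not be enlarged.
Indeed, the structure map factors through some $BH_r$, and the proof of Lemma~\ref{lem:groups} shows that $\cA(G)$ is $n$-mitotic over $H_r$.
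So the PL bordism theorem of Cha and Lim~\cite[Theorem~A]{CL26} holds with the constant $C(n)$ above, when top-dimensional simplices are counted.
\end{remark}

\section{Exponential bounds for Cheeger--Gromov rho-invariants}\label{sec:rho}

In this section $M$ is oriented and $n=2m-1$ with $m\ge2$ even.
For a closed oriented PL $n$-manifold $V$ with a principal $H$-bundle $\zeta$, write $\rho(V,\zeta)$ for its $L^2$ $\rho$-invariant.
Let $\cN H$ be the group von Neumann algebra, and let $\dim$ be the von Neumann dimension, which is additive on short exact sequences of $\cN H$-modules~\cite[Chapter~6]{Luc02}.
We use the following standard facts; see~\cite{CW03} and~\cite[Section~2]{Cha16}.
\begin{enumerate}
\item[(R1)] The invariant $\rho$ is additive under disjoint union, changes sign with the orientation, and vanishes on trivial bundles.
It is unchanged when the structure group is extended along an injective homomorphism.
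\item[(R2)] If $P$ is a compact oriented PL $2m$-manifold with an $H$-bundle $\zeta$, then
\[
\rho(\partial P,\zeta)=\sign^{(2)}(P,\zeta)-\sign(P).
\]
Moreover, $|\sign^{(2)}(P,\zeta)|$ is at most the dimension of the image of $H_m(P;\cN H)$ in $H_m(P,\partial P;\cN H)$.
\end{enumerate}

We make a particular choice of the sections $\tau_v$.
By (R1), we may replace $G$ by $G\times\Z$ and $\xi$ by its product with the trivial $\Z$-bundle.
Choose the points over the vertices of $K$ to have distinct $\Z$-coordinates.
Then the following holds.
\begin{enumerate}
\item[($*$)] If $v\ne v'$ are vertices of a simplex $\sigma$, then $\tau_v$ and $\tau_{v'}$ differ over $\sigma^\circ$ by an element of infinite order.
\end{enumerate}

Let $X$ be the difference of two compact polyhedra, equipped with an $H$-bundle.
Write $b_q(X)$ for the dimension of its $q$-th Borel--Moore homology with local coefficients in $\cN H$.
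For compact $X$ this is the usual $L^2$-Betti number.
Call $X$ \emph{negligible} if $b_q(X)=0$ for all $q$.
We need four elementary properties.
\begin{enumerate}
\item[(B1)] If $F\subseteq X$ is a closed subpolyhedron, then $b_q(X)\le b_q(F)+b_q(X\setminus F)$, by the long exact sequence.
\item[(B2)] If $X$ is homeomorphic to a product $X'\times[0,1)$, it is negligible.
\item[(B3)] If $X\cong\R^p$, then $b_p(X)=1$ and $b_q(X)=0$ for $q\ne p$.
\item[(B4)] If $X\cong\R^p\times S^1$ and the holonomy $g$ has infinite order, then $X$ is negligible.
Indeed, its homology consists of the kernel and cokernel of $1-g$ on $\cN H$, which have dimension zero.
\end{enumerate}
Cancellation along circles as in (B4) also underlies the computation of Davis and Leary~\cite{DL03} for Artin groups.

\begin{lemma}\label{lem:betti}
Equip $Q_j=Q_j\times\{0\}\subset P_j$ with the restriction of $\alpha_j$ or of $\beta_j$.
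Then
\[
b_{m-1}(Q_j)\le\binom{m-2}{j-1}f_{m-1+j}\qquad\text{for }1\le j\le m-1,
\]
and $b_{m-1}(Q_j)=0$ for all other $j$.
\end{lemma}

\begin{proof}
Divide $Q_j$ into strata as follows.
A stratum is specified by the open simplex $\sigma^\circ$ containing $x$, say of dimension $k$, and by the number of breakpoints of $x$ in each of the intervals
\[
U_0,\ J_0,\ \dots,\ U_{j-1},\ J_{j-1},\ U_j\cup\{a_j\},\ [a_j',1).
\]
These intervals partition $(0,1)\setminus J_j^\circ$, which contains all the breakpoints.
Denote the numbers by $l_0,r_0,\dots,l_{j-1},r_{j-1},l',l''$.
Here $r_i\ge1$, since $x\in E_i$ for $i<j$.

The strata are obtained by filtering by the skeleta of $K$ and then splitting repeatedly along closed conditions of the form $s_i\le a$ or $s_i\ge a$.
By (B1), $b_q(Q_j)$ is at most the sum of $b_q$ over the strata.
By Definition~\ref{def:doubling}, a stratum is a product
\[
X=\prod_{i<j}\bigl(\Conf_{l_i}(U_i)\times Y_i\bigr)\times\Conf_{l'}(U_j\cup\{a_j\})\times\Conf_{l''}([a_j',1)),
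\]
where
\[
Y_i=\{(B,y_i)\in\Conf_{r_i}(J_i)\times[-1,1]\ \mid\ |y_i|=1\text{ or }B\cap J_i^\circ=\emptyset\}.
\]

The space of $l\ge1$ points in a half-open interval is homeomorphic to $\R^{l-1}\times[0,1)$.
So $X$ is negligible by (B2) unless $l'=l''=0$.

Suppose that $r_i=1$ for some $i$.
Then $Y_i$ is the boundary of the rectangle $J_i\times[-1,1]$.
Let $v$ and $v'$ be the labels just before and just after the breakpoint in $J_i$; they are distinct vertices of $\sigma$.
The circle $Y_i$ crosses $\{y_i=0\}$ twice.
At one crossing the breakpoint is $a_i$, so $x\in N_i(v')$.
At the other it is $a_i'$, so $x\in N_i(v)$.
Since $x$ stays in $\sigma^\circ$, the holonomy of $\eta_i$ around $Y_i$ is, up to conjugation and inversion, the difference of $\tau_v$ and $\tau_{v'}$.
It has infinite order by ($*$).
The bundles $\alpha_j$ and $\beta_j$ have the pullback of $\eta_i$ as a factor, so their holonomies have infinite order too.
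Filter the product of the other factors of $X$ by its open cells.
Then (B1) and (B4) show that $X$ is negligible.

Suppose that $r_i\ge2$ for some $i$.
The closed subset $\{|y_i|=1\}$ of $Y_i$ consists of two copies of $\Conf_{r_i}(J_i)\cong\R^{r_i-2}\times[0,1)^2$.
The corresponding closed subset of $X$ is negligible by (B2).
The rest of $Y_i$ is empty if $r_i\ge3$.
If $r_i=2$, it is the open interval on which $B=\{a_i,a_i'\}$ and $|y_i|<1$.

Thus $X$ is negligible unless $l'=l''=0$ and every $r_i$ equals $2$.
In that case, removing the negligible closed subsets for $i=0,\dots,j-1$ in turn leaves one open cell.
Its dimension is $j+\sum l_i=k-j$, because $k=2j+\sum l_i$.
By (B1) and (B3), it contributes at most $1$ to $b_{k-j}(X)$ and nothing in other degrees.

A contribution in degree $m-1$ therefore requires $k=m-1+j$ and $l_0+\dots+l_{j-1}=m-1-j$.
For $1\le j\le m-1$ this equation has $\binom{m-2}{j-1}$ solutions in nonnegative integers.
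For other $j$ it has none, since $m\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rho}]
Put $e_j:=\rho(M_j,\psi_j\times\xi)-\rho(M_j,\psi_j)$.
Then $e_0=\rho^{(2)}(M,\varphi)$ and $e_{n+1}=0$.
The bundles $\psi_j\times\xi\times\xi$ and $\psi_j\times1\times\xi$ are both induced from $\psi_j\times\xi$ by injective homomorphisms, so they have the same $\rho$-invariant.
Hence (R1), (R2), \eqref{eq:boundary}, and~\eqref{eq:table} give
\begin{align*}
\sign^{(2)}(P_j,\alpha_j)-\sign(P_j)&=e_j-\rho(M_{j+1},\psi_{j+1}),\\
\sign^{(2)}(P_j,\beta_j)-\sign(P_j)&=-\rho(M_{j+1},\psi_{j+1}\times\xi).
\end{align*}
The difference of the right-hand sides is $e_j+e_{j+1}$.
Taking the alternating sum over $j$, we obtain
\begin{equation}\label{eq:rho}
\rho^{(2)}(M,\varphi)=\sum_{j=0}^n(-1)^j\bigl(\sign^{(2)}(P_j,\alpha_j)-\sign^{(2)}(P_j,\beta_j)\bigr).
\end{equation}

With either system of coefficients, the map $H_m(P_j)\to H_m(P_j,\partial P_j)$ factors through
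\[
H_m(P_j,M_j^+\sqcup M_j^-)\cong H_m\bigl(Q_j\times[-1,1],\,Q_j\times\{\pm1\}\bigr)\cong H_{m-1}(Q_j).
\]
So (R2), Lemma~\ref{lem:betti}, and~\eqref{eq:rho} yield
\[
\bigl|\rho^{(2)}(M,\varphi)\bigr|\le2\sum_{j=1}^{m-1}\binom{m-2}{j-1}f_{m-1+j}.
\]

The link of a $k$-simplex of $K$ is an $(n-k-1)$-sphere, so every $k$-simplex lies in at least $n-k+1$ simplices of dimension $n$.
Counting incidences gives
\[
f_{m-1+j}\le\frac1{m-j+1}\binom{2m}{m+j}\Delta(M)=\frac1{2m+1}\binom{2m+1}{m+1-j}\Delta(M).
\]
By Vandermonde's identity,
\[
\sum_{j=1}^{m-1}\binom{m-2}{j-1}\binom{2m+1}{m+1-j}=\binom{3m-1}{m}.
\]
This proves the first inequality.
The second follows from $\binom{3m-1}{m}\le\binom{3m}{m}\le(27/4)^m<2.6^{2m}$.
\end{proof}

\section{Low dimensions and the limits of the method}\label{sec:limits}

The constant $C(n)$ of Theorem~\ref{thm:bordism} is smaller than $C_{\mathrm{asph}}(n)$ for $n\ge5$.
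In lower dimensions a trivial estimate is better than Theorem~\ref{thm:triangulation}.
A product of standard simplices of total dimension $n+1$ is a lattice polytope of volume at most $1$, so any triangulation without new vertices has at most $(n+1)!$ top-dimensional simplices.
Combined with~\eqref{eq:cells}, this gives a constant below $C_{\mathrm{asph}}(n)$ for $n=3$ and $n=4$.
Combined with the exact count~\eqref{eq:gf}, it gives $84$ for $n=1$ and $2232$ for $n=2$, against $192$ and $11520$.

The factor $\sqrt{n!}$ cannot be removed by a better choice of heights.
By~\eqref{eq:gf}, the manifold $M_n$ has $4^n$ cells of dimension $n$ over each $n$-simplex of $K$, and all of them are cubes.
So $W$ contains at least $4^n\Delta(M)$ cubes of dimension $n+1$.
By Glazyrin's bound~\cite{Gla12}, every triangulation of our cell structure without new vertices has at least $4^n(n+2)^{n/2}\Delta(M)$ top-dimensional simplices.
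The leading term $\frac12n\log n$ of $\log C(n)$ is thus optimal for such triangulations.

This is not a lower bound for other bordisms.
The number of cells in~\eqref{eq:cells} and the constant in Theorem~\ref{thm:rho} are exponential in $n$, but we do not know whether Theorem~\ref{thm:bordism} holds with an exponential constant.

\end{document}
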